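\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{coro}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\H{{\mathcal H}}
\def\A{{\mathcal A}}
\def\F{{\mathcal F}}
\def\L{{\mathcal L}}
\def\V{{\mathcal V}}
\def\n{{\mathsf n}}
\def\d{{\rm d}}
\def\e{\varepsilon}

\allowdisplaybreaks
\numberwithin{equation}{section}

\title[Averaging on infinite intervals without smallness]{Averaging on Infinite Intervals for Stochastic Differential Equations without a Smallness Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the second Bogolyubov theorem for semilinear stochastic ordinary differential equations in Hilbert space with arbitrary Lipschitz constants and without monotonicity. We give a necessary and sufficient condition for the oscillating equations to be exponentially stable uniformly in the time scale. Under this condition they have a unique bounded solution, which inherits the recurrence of the coefficients and tends in mean square, uniformly on the real axis, to the stationary solution of the averaged equation. For differentiable coefficients, and for Lipschitz coefficients with time-independent nondegenerate noise, the condition involves only the averaged equation. In finite dimension it says that this equation is dissipative and uniquely ergodic, and has a stationary solution with negative top Lyapunov exponent. For nondegenerate noise the exponent can be dispensed with if weak solutions are admitted. Examples show that the local form of the classical theorem is false for stochastic equations.
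\end{abstract}

\maketitle

\section{Introduction}

The second theorem of Bogolyubov \cite{BM} states that a hyperbolic equilibrium of an averaged differential equation gives rise to a nearby almost periodic solution of the rapidly oscillating one. Apart from smoothness, its hypothesis concerns the averaged equation only, and the nonlinearity may be of any size. For stochastic equations, averaging on finite intervals goes back to Khasminskii \cite{Kh}. Results on the whole axis are much more recent.

Cheban and Liu \cite[Theorem 4.3]{CL} considered the equation
\begin{equation}\label{eq}
\d X=\big(\A(t/\e)X+F(t/\e,X)\big)\d t+G(t/\e,X)\,\d W
\end{equation}
in a Hilbert space, together with its average
\begin{equation}\label{av}
\d X=\big(\bar\A X+\bar F(X)\big)\d t+\bar G(X)\,\d W .
\end{equation}
They assumed that the linear part decays like $\mathcal Ne^{-\nu t}$ and that the Lipschitz constant $L$ of $F$ and $G$ satisfies
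\begin{equation}\label{small}
L<\frac{\nu}{\sqrt3\,\mathcal N\sqrt{2+\nu}} .
\end{equation}
They proved that \eqref{eq} then has a unique bounded solution $\phi_\e$, that it has in distribution the recurrence of the coefficients, and that $\sup_t\E|\phi_\e(t)-\bar\phi(t)|^2\to0$, where $\bar\phi$ is the stationary solution of \eqref{av}. Convergence in law on compact intervals had been obtained for almost periodic coefficients in \cite{KMF}. The theorem was later carried over to monotone partial differential equations by Cheng and Liu \cite{ChL}, and to Ginzburg--Landau and multi-scale equations by Cheng, Liu and R\"ockner \cite{CLR1,CLR2}. These works allow unbounded operators or superlinear drifts, which we do not treat. But all these versions impose on the oscillating equation a smallness or monotonicity condition that makes it contractive in mean square. This excludes even a periodically forced double well. Without contractivity, averaging uniformly in time is known for the \emph{laws} of solutions; see Huang and Kuksin \cite{HK}, and Xie and Zhang \cite{XZ} for slow--fast systems.

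In this paper we remove \eqref{small} and determine what takes its place. The results are as follows.
\begin{enumerate}
\item For arbitrary Lipschitz coefficients, equations \eqref{eq} are exponentially stable uniformly in small $\e$ \emph{if and only if} \eqref{av} is dissipative, it has a stationary solution whose law attracts bounded sets on time average, and an exponent $\lambda^*$ is negative. Existence, uniqueness, recurrence and uniform mean-square convergence then follow (Theorem \ref{main}). Condition \eqref{small} is a special case.
\item The number $\lambda^*$ equals the top Lyapunov exponent $\lambda$ of $\bar\phi$ if the coefficients are continuously differentiable, or if they are only Lipschitz and the noise is nondegenerate and independent of time (Theorem \ref{exp}). The criterion is then a property of the averaged equation alone, as in Bogolyubov's theorem (Theorem \ref{main2}).
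\item For dissipative equations with such noise, the mere existence of $\bar\phi$ suffices, provided that $\phi_\e$ is allowed to be a weak solution (Theorem \ref{ell}). In dimension one, dissipativity alone gives the full conclusion (Corollary \ref{scalar}).
\end{enumerate}
Some regularity or nondegeneracy is needed in (2), and the global hypothesis in (1) cannot be dropped (Examples \ref{ex1} and \ref{ex2}).

We replace contractivity by synchronization by noise. For a single autonomous system, the link between negative exponents and synchronization is due to Le Jan \cite{LJ} and Baxendale \cite{Bax}; see also \cite{FGS,New}. The use of small powers of the distance comes from \cite{BS}. The difficulty here is that synchronization must survive a perturbation which is small only on time average, without compactness and with little smoothness. We also use the weak Harris argument of Hairer, Mattingly and Scheutzow \cite{HMS}, and the one-step Gaussian approximation of \cite{FP,DR}.

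Section 2 fixes the setting and contains estimates on finite intervals. Section 3 treats linearized equations and proves $\lambda^*=\lambda$. The main theorems are proved in Section 4. Section 5 is devoted to nondegenerate noise and Section 6 to examples.

\section{Preliminaries}

\subsection{Equations and solutions}

Let $\H$ and $U$ be real separable Hilbert spaces and $W$ a two-sided cylindrical Wiener process on $U$; in \cite{CL}, $U=\R$. We write $|\cdot|$ for the norm of $\H$ and for the Hilbert--Schmidt norm on $L_2(U,\H)$, and put
\[
V(x):=1+|x|^2,\qquad \V(x,y):=V(x)+V(y).
\]
The law of $X$ is $\L(X)$, and $\beta$ is the bounded Lipschitz metric on laws. Positive constants $C,c$ may change from line to line.

Let $\A:\R\to L(\H)$ be bounded and continuous, and let $F:\R\times\H\to\H$ and $G:\R\times\H\to L_2(U,\H)$ be continuous. Put $b(t,x):=\A(t)x+F(t,x)$ and $\bar b(x):=\bar\A x+\bar F(x)$. The following conditions are assumed throughout.
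\begin{enumerate}
\item[\textbf{(H1)}] For some $K$ and all $t$, we have $|b(t,0)|\vee|G(t,0)|\le K$, and $b(t,\cdot)$, $G(t,\cdot)$ are $K$-Lipschitz.
\item[\textbf{(H2)}] There is a bounded function $\omega$, with $\omega(T)\to0$ as $T\to\infty$, such that for all $t,x$ and $T>0$
\[
\Big|\frac1T\int_t^{t+T}[b(s,x)-\bar b(x)]\d s\Big|^2+\frac1T\int_t^{t+T}|G(s,x)-\bar G(x)|^2\d s\le\omega(T)V(x).
\]
\end{enumerate}
They follow from conditions (G1)--(G5) of \cite{CL}. Clearly $\bar b,\bar G$ also satisfy (H1). For $0<\e\le1$ let $b_\e(t,x):=b(t/\e,x)$ and $G_\e(t,x):=G(t/\e,x)$. We set $b_0:=\bar b$ and $G_0:=\bar G$, so that \eqref{av} is the case $\e=0$. The solution starting from $x$ at time $s$ is $X_\e(t;s,x)$, and $P_t$ is the Markov semigroup of \eqref{av}.

Let $\F_{s,t}$ be the completed $\sigma$-algebra generated by the increments of $W$ between $s$ and $t$, and $\F_t:=\F_{-\infty,t}$. A \emph{solution} is a continuous $\F_t$-adapted process on $\R$ which satisfies the equation on every interval. A \emph{weak solution} is defined in the same way, but on an arbitrary filtered space carrying a Wiener process with respect to its filtration. Either is \emph{bounded} if $\sup_t\E|X(t)|^2<\infty$. A \emph{stationary solution} is a bounded solution of \eqref{av} whose law at time $t$ does not depend on $t$. This law is invariant for $P_t$.

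\subsection{Moment estimates}

\begin{lemma}\label{log}
Let $\d Z=a\,\d t+\sigma\,\d W$ in a Hilbert space, where $|a|\vee|\sigma|\le K'|Z|$ and $Z(0)\neq0$ is deterministic. Then $Z$ never vanishes, and $\xi_t:=\log(|Z(t)|/|Z(0)|)$ satisfies
\[
|\E\xi_t|\le Ct,\qquad \E\xi_t^2\le C(t+t^2),\qquad \E e^{q\xi_t}\le e^{C_qt}\quad(q\in\R),
\]
with constants depending only on $K'$ and $q$.
\end{lemma}

\begin{proof}
By It\^o's formula, $|Z|^2$ solves a scalar linear equation with bounded coefficients. Hence $\xi$ is an It\^o process with bounded drift and diffusion coefficients.
\end{proof}

We apply this to differences of solutions, to solutions of linear equations, and to $Z=(1,X_\e)$, for which $|Z|^2=V(X_\e)$. The next lemma is proved by Khasminskii's discretization.

\begin{lemma}\label{fin}
For every $T>0$ there is a function $\rho_T$ with $\lim_{\e\to0}\rho_T(\e)=\rho_T(0)=0$ such that
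\[
\E|X_\e(t;s,x)-X_0(t;s,x)|^2\le\rho_T(\e)V(x)\qquad(s\le t\le s+T).
\]
\end{lemma}

\begin{proof}
Let $X=X_0(\cdot;s,x)$. By Gronwall's lemma it suffices to estimate the second moment of
\[
\int_s^t(b_\e-\bar b)(r,X(r))\,\d r+\int_s^t(G_\e-\bar G)(r,X(r))\,\d W(r).
\]
Cut $[s,t]$ into intervals of length $\sqrt\e$, discard the last incomplete one, and replace $X$ on each interval by its value at the left endpoint. The mean-square error is at most $C_T\sqrt\e\,V(x)$. By (H2) and It\^o's isometry, what remains has second moment at most $C_T\omega(\e^{-1/2})V(x)$.
\end{proof}

We call \eqref{av} \emph{dissipative} if
\begin{enumerate}
\item[\textbf{(S1)}] $\limsup_{|x|\to\infty}|x|^{-2}\,\E|X_0(T;0,x)|^2<1$ for some $T>0$.
\end{enumerate}
By variation of constants, this holds if $\bar\A$ is Hurwitz and $|\bar F(x)|+|\bar G(x)|=o(|x|)$ at infinity. By It\^o's formula, it also holds if $2\langle x,\bar b(x)\rangle+|\bar G(x)|^2\le C-c|x|^2$.

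\begin{lemma}\label{diss}
Under {\rm(S1)} there are $q>2$ and $C,c>0$ such that, for all small $\e\ge0$ and $r\in\{2,q\}$,
\[
\E|X_\e(t;s,x)|^r\le C\big(e^{-c(t-s)}|x|^r+1\big)\qquad(t\ge s).
\]
\end{lemma}

\begin{proof}
Let $Y=X_\e(s+T;s,x)$. By Lemma \ref{fin}, $\|Y\|_{L^2}\le a|x|+C$ with $a<1$ for small $\e$. Also $\|Y\|_{L^4}\le C(1+|x|)$. Interpolation gives $\E|Y|^q\le a'|x|^q+C$ with $a'<1$ if $q>2$ is close to $2$. Iteration proves the case $r=q$, and Jensen's inequality gives the case $r=2$.
\end{proof}

Under (S1) we may therefore fix $C_0\ge1$ such that, for small $\e\ge0$,
\begin{equation}\label{lyap}
\E V(X_\e(t;s,x))\le C_0\big(e^{-c(t-s)}V(x)+1\big).
\end{equation}

\subsection{Compatible and stationary solutions}

Let $\mathfrak M$ be the set of sequences $\{t_n\}$ for which $(b,G)(\cdot+t_n,\cdot)$ converges uniformly on bounded subsets of $\R\times\H$. Let $\mathfrak M^u$ consist of those for which it converges uniformly on $\R\times Q$ for every bounded $Q$.

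\begin{definition}
A weak solution $\phi$ of \eqref{eq} is \emph{strongly compatible in distribution} if $\L(\phi(\e(t+t_n)))$ converges in the metric $\beta$, locally uniformly in $t$ for $\{t_n\}\in\mathfrak M$, and uniformly in $t$ for $\{t_n\}\in\mathfrak M^u$.
\end{definition}

This covers both compatibility statements of \cite[Theorem 4.3]{CL}.

\begin{lemma}\label{comp}
Fix $\e>0$. A weak solution $\phi$ is strongly compatible in distribution if
\[
\lim_{T\to\infty}\sup_t\beta\big(\L(\phi(t)),\L(X_\e(t;t-T,0))\big)=0 .
\]
\end{lemma}

\begin{proof}
Let $f^n:=(b_\e,G_\e)(\cdot+\e t_n,\cdot)$, and let $X^n$ solve the equation with coefficients $f^n$ and $X^n(t-T)=0$. Then $X^n(t)$ has the law of $X_\e(t+\e t_n;t+\e t_n-T,0)$. Gronwall's lemma and the fourth moment bound give, for every $R$,
\[
\E|X^n(t)-X^m(t)|^2\le C_T\sup_{t-T\le r\le t,\ |x|\le R}|f^n(r,x)-f^m(r,x)|^2+C_TR^{-2}.
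\]
Let $n,m\to\infty$, then $R\to\infty$, then $T\to\infty$. The laws $\L(\phi(t+\e t_n))$ form a Cauchy sequence with the required uniformity, and $\beta$ is complete.
\end{proof}

Put
\[
g_t(x,y):=\E\big(|X_0(t;0,x)-X_0(t;0,y)|\wedge1\big).
\]
For an invariant probability measure $\mu$ of $P_t$ let $h_t(x):=\int g_t(x,z)\mu(\d z)$. Since $g_t$ is a pseudometric,
\begin{equation}\label{tri}
|h_t(x)-h_t(y)|\le g_t(x,y)\le h_t(x)+h_t(y).
\end{equation}
The following is a form of the classical construction of the statistical equilibrium \cite{LJ,Bax}.

\begin{lemma}\label{stat}
An invariant probability measure $\mu$ with finite second moment is the law of a stationary solution if and only if $\int h_t\,\d\mu\to0$ as $t\to\infty$.
\end{lemma}

\begin{proof}
Put $m_s(t):=\int X_0(t;s,z)\mu(\d z)$. By invariance and uniform integrability, the condition is equivalent to
\begin{equation}\label{var}
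\lim_{s\to-\infty}\int\E|X_0(t;s,z)-m_s(t)|^2\mu(\d z)=0 .
\end{equation}
Let $\bar\phi$ be a stationary solution with law $\mu$. Then $\bar\phi(t)=X_0(t;s,\bar\phi(s))$, and $\bar\phi(s)$ is independent of $\F_{s,t}$. So the integral in \eqref{var} equals $\E|\bar\phi(t)-\E(\bar\phi(t)|\F_{s,t})|^2$, which tends to zero by martingale convergence.

Conversely, by invariance $m_s(t)$ is an $L^2$-bounded martingale with respect to $\F_{s,t}$ as $s$ decreases. Call its limit $\bar\phi(t)$. By \eqref{var}, $X_0(t;s,\cdot)\to\bar\phi(t)$ in $L^2(\mu\otimes\P)$. Hence $\bar\phi(t)$ has law $\mu$, and $\bar\phi(t)=X_0(t;r,\bar\phi(r))$ for $r\le t$.
\end{proof}

\section{Averaging for linearized equations}

In this section $\mu$ is an invariant probability measure of $P_t$. For $x\ne y$ put
\[
u_T(\e,s,x,y):=\E\log\frac{|X_\e(s+T;s,x)-X_\e(s+T;s,y)|}{|x-y|}.
\]
By Lemma \ref{log}, $|u_T|\le CT$. With $B(z,\delta)$ denoting an open ball, define
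\begin{gather*}
\ell_T^*(z):=\lim_{\delta\downarrow0}\,\sup\{u_T(\e,s,x,y):0\le\e\le\delta,\ s\in\R,\ x,y\in B(z,\delta),\ x\neq y\},\\
\lambda^*:=\liminf_{T\to\infty}\frac1T\int\ell_T^*\,\d\mu .
\end{gather*}
The function $\ell_T^*$ is bounded and upper semicontinuous. We shall compute $\lambda^*$ under either of the following conditions, in which $f:=(b,G)$.
\begin{enumerate}
\item[\textbf{(R1)}] For every $z$ in a Borel set $\Gamma$ with $\mu(\Gamma)=1$, there are bounded linear operators $f'(t,z)$ and numbers $r(z,\delta)$, tending to $0$ with $\delta$, such that
\[
|f(t,x)-f(t,y)-f'(t,z)(x-y)|\le r(z,\delta)|x-y|\quad(t\in\R,\ x,y\in B(z,\delta)).
\]
\item[\textbf{(R2)}] $\H=\R^d$, $G$ does not depend on $t$, and $G(z)G(z)^*$ is invertible for every $z$ in a Borel set $\Gamma$ with $\mu(\Gamma)=1$.
\end{enumerate}

\begin{remark}
Condition (R1) holds with $\Gamma=\H$ if $F$ and $G$ have $x$-derivatives that are continuous in $x$ uniformly in $t$. The time independence in (R2) is automatic if $G$ is almost periodic, or merely almost recurrent. Indeed, otherwise $|G(\cdot,x)-\bar G(x)|$ would, for some $x$, be bounded below on a relatively dense family of intervals of fixed length, contrary to (H2).
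\end{remark}

We shall see that $\bar b,\bar G$ are differentiable on $\Gamma$ under (R1); we then set all derivatives equal to zero off $\Gamma$. Under (R2) derivatives exist almost everywhere by Rademacher's theorem, and we set them equal to zero where they do not exist. Let $J_t(z)v$ solve the linearized averaged equation
\[
\d Y=\bar b'(X_0(t;0,z))Y\,\d t+\bar G'(X_0(t;0,z))Y\,\d W,\qquad Y(0)=v .
\]
The \emph{top Lyapunov exponent} is
\[
\lambda:=\liminf_{T\to\infty}\frac1T\int\ell_T\,\d\mu,\qquad\ell_T(z):=\sup_{|v|=1}\E\log|J_T(z)v| .
\]
In $\R^d$, averaging over the unit sphere gives $\ell_T\le\E\log\|J_T\|\le\ell_T+C_d$, so this is the usual exponent.

\begin{lemma}\label{lin}
Let $B_n,B$ and $\Sigma_n,\Sigma$ be uniformly bounded, strongly progressively measurable processes on $[0,T]$, with values in $L(\H)$ and $L(\H,L_2(U,\H))$ respectively. Suppose that for every interval $I\subset[0,T]$
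\begin{equation}\label{theta}
\Theta_n(I):=\sup_{|v|=1}\Big(\Big|\int_I(B_n-B)v\,\d t\Big|^2+\int_I|(\Sigma_n-\Sigma)v|^2\d t\Big)\to0
\end{equation}
in probability. Let $\d Z_n=B_nZ_n\d t+\Sigma_nZ_n\d W$ and $\d Y_n=BY_n\d t+\Sigma Y_n\d W$, where $Z_n(0)=Y_n(0)$ is a deterministic unit vector. Then $\E|Z_n(T)-Y_n(T)|^2\to0$.
\end{lemma}

\begin{proof}
Divide $[0,T]$ into $m$ equal intervals $I_j$ with left endpoints $t_j$. Freezing $Y_n$ at these points, as in Lemma \ref{fin}, we get
\[
\E|Z_n(T)-Y_n(T)|^2\le\frac Cm+Cm\sum_j\E\big[\Theta_n(I_j)|Y_n(t_j)|^2\big].
\]
The $\Theta_n(I_j)$ are bounded, and $Y_n$ has bounded fourth moments. Let $n\to\infty$ and then $m\to\infty$.
\end{proof}

The next lemma adapts the method of \cite{FP,DR}. Let $\n_\eta$ be the centred Gaussian density on $\R^d$ with covariance $\eta^2I$. Let $m(\sigma):=\min_{|v|=1}|\sigma^*v|$; this is a $1$-Lipschitz function of $\sigma\in L_2(U,\R^d)$.

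\begin{lemma}\label{smooth}
Let $\d S=a\,\d t+\sigma\,\d W$ in $\R^d$ on $[0,T]$, with $\E|a(t)|^2\le\Lambda$ and $\E|\sigma(t)-\sigma(t')|^2\le\Lambda|t-t'|$. Let $\kappa,\eta\in(0,1]$ and $w(t):=1\wedge\kappa^{-1}m(\sigma(t))$. If $0\le r\le t-\eta^{4/3}$ and $\zeta$ is $\F_r$-measurable with $|\zeta|\le1$, then the signed measure $\pi(E):=\E[\zeta w(t)1_E(S(t))]$ is absolutely continuous, and
\[
\|\pi-\pi*\n_\eta\|_{TV}\le C(d,\Lambda)\,\kappa^{-1}\eta^{1/3}.
\]
\end{lemma}

\begin{proof}
Put $\delta=\eta^{4/3}$ and $\chi=\n_{\eta/2}-\n_\eta$. We estimate the $L^1$ norm of
\[
\pi*\chi(x)=\E[\zeta w(t)\chi(x-S(t))].
\]
Replacing $w(t)$ by $w(t-\delta)$ costs at most $C\sqrt\delta/\kappa$. Next replace $S(t)$ by
\[
\tilde S:=S(t-\delta)+\sigma(t-\delta)\big(W(t)-W(t-\delta)\big).
\]
This costs at most $\|\nabla\chi\|_1\E|S(t)-\tilde S|\le C\delta/\eta$. On $\{w(t-\delta)>0\}$, the conditional density $p$ of $\tilde S$ given $\F_{t-\delta}$ is Gaussian, and $w(t-\delta)\|\nabla p\|_1\le C/(\kappa\sqrt\delta)$. Since $\int\chi=0$, we have $\|p*\chi\|_1\le C\eta\|\nabla p\|_1$. Altogether $\|\pi*\chi\|_1\le C\kappa^{-1}\eta^{1/3}$.

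Apply this with $2^{-j}\eta$ in place of $\eta$ and sum over $j\ge0$. The functions $\pi*\n_{2^{-j}\eta}$ converge in $L^1$, and weakly to $\pi$. Both assertions follow.
\end{proof}

\begin{theorem}\label{exp}
Under {\rm(R1)} or {\rm(R2)}, for every $T>0$ we have $\ell_T^*=\ell_T$ $\mu$-almost everywhere. In particular, $\lambda^*=\lambda$.
\end{theorem}

\begin{proof}
By invariance, for $\mu$-almost every $z$ the process $X=X_0(\cdot;0,z)$ lies in $\Gamma$ almost everywhere with respect to $\d t\otimes\P$. Fix such a $z$. Let $0\le\e_n\to0$ and $s_n\in\R$, and let $x_n\ne y_n$ tend to $z$. Put $f_n=(b_n,G_n):=(b_{\e_n},G_{\e_n})(s_n+\cdot,\cdot)$. Let $X_n,Y_n$ solve the equation with these coefficients on $[0,T]$, starting from $x_n,y_n$, and put $\Delta_n=X_n-Y_n$. By Lemma \ref{fin}, $X_n$ and $Y_n$ tend to $X$ in mean square, uniformly on $[0,T]$.

We shall find uniformly bounded $B_n,\Sigma_n$ that satisfy \eqref{theta} with $B=\bar b'(X)$ and $\Sigma=\bar G'(X)$, and such that
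\begin{equation}\label{res}
e_n:=\frac{|f_n(t,X_n)-f_n(t,Y_n)-(B_n\Delta_n,\Sigma_n\Delta_n)|}{|\Delta_n|}\to0\quad\hbox{in measure }\d t\otimes\P.
\end{equation}
This suffices. Indeed, adding to $B_n,\Sigma_n$ rank-one operators of norm at most $e_n$ makes the numerator vanish and preserves \eqref{theta}. Lemma \ref{lin} then gives
\[
\frac{\Delta_n(T)}{|x_n-y_n|}-J_T(z)v_n\to0\ \hbox{ in }L^2,\qquad v_n:=\frac{x_n-y_n}{|x_n-y_n|}.
\]
By Lemma \ref{log}, the logarithms of the norms of the two terms are bounded in $L^2$. Their difference therefore tends to zero in probability and in $L^1$. Thus $u_T(\e_n,s_n,x_n,y_n)-\E\log|J_T(z)v_n|\to0$. Since every sequence of unit vectors occurs as $v_n$, we obtain $\ell_T^*(z)=\ell_T(z)$.

\emph{Case {\rm(R1)}.} Let $x\in\Gamma$ and $|v|=1$. Then $f'(t,x)v$ differs from $\delta^{-1}[f(t,x+\delta v)-f(t,x)]$ by at most $r(x,2\delta)$. By (H2), the means of $f'(\cdot,x)$ over long intervals therefore converge in operator norm. Call the limit $(\bar b'(x),\bar G'(x))$. Averaging the inequality in (R1) shows that $(\bar b,\bar G)$ satisfies it too, with this derivative. Comparing with difference quotients again, we see that
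\begin{equation}\label{dav}
\Big|\frac1l\int_t^{t+l}[b'(s,x)-\bar b'(x)]v\,\d s\Big|^2+\frac1l\int_t^{t+l}|[G'(s,x)-\bar G'(x)]v|^2\d s\to0
\end{equation}
as $l\to\infty$, uniformly in $t$ and $|v|=1$. Moreover $\|f'(t,x')-f'(t,x)\|\le r(x,\delta)$ for $x'\in\Gamma\cap B(x,\delta)$. So all these derivatives are continuous on $\Gamma$, uniformly in $t$.

Take $(B_n,\Sigma_n):=f_n'(t,X(t))$. Then \eqref{res} follows from (R1). Almost every path of $X$ is a uniform limit of step functions with values in $\Gamma$. For such step functions, \eqref{theta} follows from \eqref{dav}. By continuity on $\Gamma$ and bounded convergence, the approximation error tends to zero uniformly in $n$. This proves \eqref{theta}.

\emph{Case {\rm(R2)}.} Put $S_\theta:=\theta X_n+(1-\theta)Y_n$ and
\[
(B_n,\Sigma_n):=\int_0^1f_n'(t,S_\theta(t))\,\d\theta .
\]
Lemma \ref{smooth} applies to $S_\theta$ and to $X$, with $\Lambda$ independent of $n$ and $\theta$. Call the weights $w_\theta$ and $w$. Then
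\[
\limsup_n\sup_\theta\int_0^T\E(1-w_\theta)\,\d t\le\int_0^T\E(1-w)\,\d t=:e(\kappa),
\]
and $e(\kappa)\to0$ as $\kappa\to0$, by the choice of $z$.

The quantity $e_n$ is at most $C$ times the measure of the set of $\theta$ for which $f_n(t,\cdot)$ is not differentiable at $S_\theta(t)$. By the absolute continuity in Lemma \ref{smooth}, for fixed $\theta$ and $t>0$ this event has probability at most $\E(1-w_\theta(t))$. Letting $n\to\infty$ and then $\kappa\to0$, we get \eqref{res}.

For the drift, let $h(t,\cdot)$ be an entry of the matrix $b_n'(t,\cdot)-b_n'(t,\cdot)*\n_\eta$, and put $\zeta_t:=w_\theta(t)h(t,S_\theta(t))$. By Lemma \ref{smooth}, $|\E\zeta_r\zeta_t|\le C\kappa^{-1}\eta^{1/3}$ for $t-r\ge\eta^{4/3}$. Hence $\E(\int_I\zeta_t\d t)^2\le C\kappa^{-1}\eta^{1/3}$. The same bound holds for $\bar b$ and $X$.

The functions $k_n:=b_n'*\n_\eta=b_n*\nabla\n_\eta$ are bounded and Lipschitz in $x$, uniformly in $n$ and $t$. By (H2), for each $x$ their means over any time interval tend to $(\bar b'*\n_\eta)(x)$. Approximating $X$ by step functions, we find that
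\[
\int_Ik_n(t,S_\theta)\,\d t\to\int_I(\bar b'*\n_\eta)(X)\,\d t
\]
in $L^1$, uniformly in $\theta$. Consequently
\[
\limsup_n\E\Big\|\int_I(B_n-B)\d t\Big\|\le C\kappa^{-1/2}\eta^{1/6}+Ce(\kappa).
\]
Let $\eta\to0$ and then $\kappa\to0$.

For the diffusion coefficient, put $H_\eta:=\|G'-G'*\n_\eta\|$. These functions are uniformly bounded and tend to zero almost everywhere as $\eta\to0$. We estimate $\E[w_\theta H_\eta(S_\theta)]$ and $\E[wH_\eta(X)]$ by Lemma \ref{smooth} at a second scale $\eta_1$. Since $G'*\n_\eta$ and $H_\eta*\n_{\eta_1}$ are Lipschitz,
\begin{align*}
\limsup_n\int_0^T\E\|\Sigma_n-\Sigma\|\,\d t\le{}&Ce(\kappa)+C\kappa^{-1}\eta_1^{1/3}\\
&+2\int_0^T\E(H_\eta*\n_{\eta_1})(X)\,\d t .
\end{align*}
Let $\eta\to0$, then $\eta_1\to0$, then $\kappa\to0$. This proves \eqref{theta}.
\end{proof}

\section{Averaging principle for semilinear equations}

Besides (S1) we use the following conditions.
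\begin{enumerate}
\item[\textbf{(S2)}] Equation \eqref{av} has a stationary solution $\bar\phi$, and its law $\mu$ satisfies
\[
\lim_{T\to\infty}\sup_{|x|\le R}\beta\Big(\frac1T\int_0^TP_t(x,\cdot)\,\d t,\ \mu\Big)=0\quad\hbox{for every }R.
\]
\item[\textbf{(S3)}] $\lambda^*<0$ for this measure $\mu$.
\end{enumerate}

\begin{remark}
If $\dim\H<\infty$ and (S1) holds, the limit in (S2) says exactly that $\mu$ is the only invariant probability measure. Indeed, the time averages are tight by \eqref{lyap}, and all their limit points are invariant by the Krylov--Bogolyubov argument. The converse is immediate.
\end{remark}

\begin{definition}
The family \eqref{eq} is \emph{uniformly exponentially stable} if there are $p\in(0,1]$ and $C,c>0$ such that, for all small $\e>0$, all $t\ge s$ and all $x,y$,
\begin{align}
\E|X_\e(t;s,x)-X_\e(t;s,y)|^2&\le Ce^{-c(t-s)}\V(x,y),\label{es1}\\
\E|X_\e(t;s,x)-X_\e(t;s,y)|^p&\le Ce^{-c(t-s)}|x-y|^p\,\V(x,y).\label{es2}
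\end{align}
\end{definition}

We write $Q^\e_{s,t}h(x,y):=\E h(X_\e(t;s,x),X_\e(t;s,y))$ for the transition operators of the two-point motion.

\begin{lemma}\label{loc}
Assume {\rm(S1)} and {\rm(S2)}, and let $\gamma>\lambda^*$. There are $\tau,\kappa>0$ and $\delta,p\in(0,\frac12]$, with $p\kappa\le\frac12$, such that $D(x,y):=|x-y|V(x)^\kappa$ satisfies
\[
Q^\e_{s,s+\tau}D^p(x,y)\le e^{p\gamma\tau}D^p(x,y)\qquad(0\le\e\le\delta,\ |x-y|\le\delta,\ s\in\R).
\]
\end{lemma}

\begin{proof}
Choose $\eta>0$ and $T$ with $\int\ell_T^*\d\mu<(\gamma-3\eta)T$. The functions
\[
\psi_k(z):=\sup_{\e,\,s,\,x\ne y}\big[u_T(\e,s,x,y)-k(\e+|x-y|+|x-z|)\big]
\]
are $k$-Lipschitz, are bounded by $CT$, and decrease to $\ell_T^*$ as $k\to\infty$. Fix $k$ such that $\psi:=\psi_k$ satisfies $\int\psi\,\d\mu<(\gamma-3\eta)T$. By construction,
\[
u_T(\e,s,x,y)\le\psi(x)+k(\e+|x-y|).
\]

Let $\tau=(m+1)T$ and $r\in[0,T]$. Split $[s,s+\tau]$ into one interval of length $r$, then $m$ of length $T$, and one of length $T-r$. The Markov property and Lemmas \ref{log} and \ref{fin} give
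\[
u_\tau(\e,s,x,y)\le CT+\sum_{j=0}^{m-1}P_{r+jT}\psi(x)+C_{k,\tau}\Big(\e+|x-y|+\sqrt{\rho_\tau(\e)V(x)}\Big).
\]
The mean of the sum over $r\in[0,T]$ is $T^{-1}\int_0^{mT}P_t\psi(x)\d t$. By (S2) it equals $m(\int\psi\,\d\mu+o(1))$ as $m\to\infty$, uniformly on bounded sets. So for every $R$ and every sufficiently large $m$ there is $\delta>0$ such that
\begin{equation}\label{inside}
u_\tau(\e,s,x,y)\le(\gamma-2\eta)\tau\qquad(|x|\le R,\ \e\le\delta,\ 0<|x-y|\le\delta).
\end{equation}

Put $\kappa:=\eta\tau/\log(2C_0)$. Let $\xi$ be the increment of $\log D$ along the two-point motion over $[s,s+\tau]$, starting from $x\ne y$. By \eqref{lyap} and Jensen's inequality,
\[
\E\xi\le u_\tau+\eta\tau\,\frac{\log\big(C_0e^{-c\tau}+C_0/V(x)\big)}{\log(2C_0)} .
\]
Since $u_\tau\le C\tau$, we can fix $R$ so that the right side is at most $(\gamma-\eta)\tau$ whenever $|x|>R$ and $\tau$ is large. For this $R$ fix a large $m$ and a small $\delta$ as in \eqref{inside}. The fraction never exceeds $1$, so $\E\xi\le(\gamma-\eta)\tau$ for $|x|\le R$ as well.

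By Lemma \ref{log}, $\E e^{2|\xi|}$ is bounded uniformly in $\e,s,x,y$. Hence, for all small $p$,
\[
\E e^{p\xi}\le1+p(\gamma-\eta)\tau+C_\tau p^2\le e^{p\gamma\tau}.\qedhere
\]
\end{proof}

With these constants put $\Phi:=1\wedge(D/\delta)^p$. Then
\begin{equation}\label{phi}
(|x-y|\wedge1)^p\le\Phi(x,y)\le C(|x-y|\wedge1)^p\,V(x)^{1/2},
\end{equation}
and $\Phi(x,y)<1$ implies $|x-y|<\delta$. Under (S3) we take $\gamma<0$. Lemma \ref{loc} and induction then give, for $\e\le\delta$ and $n\ge1$,
\begin{equation}\label{super}
Q^\e_{s,s+n\tau}\Phi\le\Phi\ \hbox{ everywhere},\qquad Q^\e_{s,s+n\tau}\Phi\le e^{p\gamma\tau}\Phi\ \hbox{ on }\{\Phi<1\}.
\end{equation}

\begin{lemma}\label{sync}
Under {\rm(S1)--(S3)}, $g_t\to0$ as $t\to\infty$, uniformly on bounded subsets of $\H\times\H$.
\end{lemma}

\begin{proof}
For $r\le\tau$ we have $g_r(x,y)\le C(|x-y|\wedge1)\le C\Phi(x,y)$. By \eqref{super}, $g_t\le C\Phi$ for all $t$. By \eqref{tri} and \eqref{phi}, the functions $h_t$ are therefore equicontinuous at every point. Lemma \ref{stat} gives $\int h_t\d\mu\to0$, so $h_t\to0$ on the support of $\mu$. Thus $\hat h_t:=\sup_{t'\ge t}h_{t'}$ is bounded and continuous, and $\int\hat h_t\d\mu\to0$.

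Let $0\le r\le T$ and $t'\ge t+T$. By the Markov property, \eqref{tri} and invariance,
\[
h_{t'}(x)=\int Q^0_{0,r}g_{t'-r}(x,z)\,\mu(\d z)\le P_r\hat h_t(x)+\int\hat h_t\,\d\mu .
\]
Average over $r\in[0,T]$ and let $T\to\infty$. By (S2),
\[
\limsup_{t'\to\infty}\sup_{|x|\le R}h_{t'}(x)\le2\int\hat h_t\,\d\mu .
\]
Let $t\to\infty$ and use \eqref{tri} once more.
\end{proof}

The following computation is the core of the weak Harris theorem of \cite{HMS}.

\begin{lemma}\label{harris}
Let $Q$ be a Markov kernel on $\H\times\H$, let $\Phi$ be any measurable function with values in $[0,1]$, and let $0<q_0<1$. Suppose that $Q\Phi\le\Phi$ and $Q\V\le\V/4+2C_0$ everywhere, and that $Q\Phi\le q_0\Phi$ on $\{\V\le8C_0\}$. Then there are $a>0$ and $\theta<1$, depending only on $q_0$ and $C_0$, such that $\Psi:=\sqrt{\Phi(1+a\V)}$ satisfies $Q\Psi\le\theta\Psi$.
\end{lemma}

\begin{proof}
Choose $a$ with $q_0(1+2aC_0)<1$. We have $(Q\Psi)^2\le Q\Phi\cdot(1+aQ\V)$. On $\{\V\le8C_0\}$ this is at most $q_0(1+2aC_0)\Psi^2$. Elsewhere $Q\V\le\V/2$, and it is at most $\frac{1+4aC_0}{1+8aC_0}\Psi^2$.
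\end{proof}

\begin{theorem}\label{main}
Assume {\rm(H1)} and {\rm(H2)}. The family \eqref{eq} is uniformly exponentially stable if and only if {\rm(S1)--(S3)} hold. In that case there are $\e_1,C,c>0$ such that:
\begin{enumerate}
\item[(i)] for $0<\e\le\e_1$, equation \eqref{eq} has a unique bounded solution $\phi_\e$, and
\[
\E|X_\e(t;s,x)-\phi_\e(t)|^2\le Ce^{-c(t-s)}V(x)\qquad(t\ge s);
\]
\item[(ii)] $\phi_\e$ is strongly compatible in distribution;
\item[(iii)] $\bar\phi$ is the only bounded solution of \eqref{av}, and
\[
\lim_{\e\to0}\sup_{t\in\R}\E|\phi_\e(t)-\bar\phi(t)|^2=0 .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (S1)--(S3) and let $Q=Q^\e_{s,s+n\tau}$. By \eqref{lyap}, $Q\V\le\V/4+2C_0$ for large $n$. On $\{\V\le8C_0\}$, formula \eqref{phi}, the Cauchy--Schwarz and Jensen inequalities, and Lemma \ref{fin} give
\[
Q\Phi\le C\big(g_{n\tau}+\sqrt{\rho_{n\tau}(\e)}\big)^p,
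\]
with $C$ independent of $n$. By Lemma \ref{sync} we can fix $n$ so that this is at most $1/2$ for all small $\e$. In view of \eqref{super}, Lemma \ref{harris} applies with $q_0=\max\{e^{p\gamma\tau},1/2\}$, uniformly in $s$ and small $\e$. Now
\[
c|x-y|^{p/2}\le\Psi(x,y)\le C|x-y|^{p/2}\,\V(x,y).
\]
Iterating, and using Lemma \ref{log} for intermediate times, we obtain \eqref{es2} with exponent $p/2$.

Let $M$ be the left side of \eqref{es1}. Interpolating between the moment of order $p/2$ and the moment of order $q$ from Lemma \ref{diss}, we get $M\le Ce^{-c(t-s)}\V^2$. That lemma also gives $M\le C(e^{-c(t-s)}\V+1)$. Since $\min\{A,A'+1\}\le A'+\sqrt A$ for $A,A'\ge0$, inequality \eqref{es1} follows.

Conversely, assume uniform exponential stability. By Lemma \ref{fin}, \eqref{es1} and \eqref{es2} also hold for $\e=0$. Taking $y=0$ in \eqref{es1} gives $\E|X_0(T;0,x)|^2\le Ce^{-cT}|x|^2+C_T$, which proves (S1). Lemma \ref{diss} and \eqref{es1} now yield, for small $\e\ge0$,
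\[
\E|X_\e(t;s',0)-X_\e(t;s,0)|^2\le Ce^{-c(t-s)}\qquad(s'\le s\le t).
\]
So $\phi_\e(t):=\lim_{s\to-\infty}X_\e(t;s,0)$ exists in $L^2$ and is bounded there uniformly in $t$ and $\e$. It satisfies $\phi_\e(t)=X_\e(t;s,\phi_\e(s))$, hence has a version that is a bounded solution.

If $\psi$ is any bounded solution, then $\psi(s)$ is independent of the later increments of $W$, so \eqref{es1} applies with $y=\psi(s)$. This proves uniqueness and the estimate in (i), for $\e=0$ as well. The law of $\phi_0(t)$ does not depend on $t$. Hence $\bar\phi:=\phi_0$ is a stationary solution, and the estimate in (i) gives (S2). By \eqref{es2} and Jensen's inequality, $p\,u_T\le\log(C\V)-cT$. Thus $\lambda^*\le-c/p$, which proves (S3).

Finally, (ii) follows from (i) and Lemma \ref{comp}. Comparing $\phi_\e(t)$ and $\bar\phi(t)$ with the solutions that start from $0$ at time $t-T$, we get
\[
\sup_t\E|\phi_\e(t)-\bar\phi(t)|^2\le Ce^{-cT}+3\rho_T(\e).
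\]
Let $\e\to0$ and then $T\to\infty$ to obtain (iii).
\end{proof}

\begin{remark}
The hypotheses of \cite[Theorem 4.3]{CL} imply (S1)--(S3). Indeed, under them variation of constants bounds the left side $M(t)$ of \eqref{es1} by
\[
3\mathcal N^2e^{-2\nu(t-s)}|x-y|^2+3\mathcal N^2L^2\int_s^t\big(\nu^{-1}e^{-\nu(t-r)}+e^{-2\nu(t-r)}\big)M(r)\,\d r .
\]
By \eqref{small} the kernel has total mass less than $1/2$. Multiplying by $e^{c(t-s)}$ with small $c$ and taking suprema gives $M(t)\le Ce^{-c(t-s)}|x-y|^2$. This implies \eqref{es1} and \eqref{es2}.
\end{remark}

We now pass to conditions on the averaged equation alone. The last assertion below shows that, for smooth equations, $\lambda<0$ is necessary even for plain exponential attraction in mean square.

\begin{theorem}\label{main2}
Assume {\rm(H1)} and {\rm(H2)}. Suppose that \eqref{av} has a stationary solution $\bar\phi$, and that {\rm(R1)} or {\rm(R2)} holds for its law. The following are equivalent, and each implies {\rm(i)--(iii)} of Theorem \ref{main}:
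\begin{enumerate}
\item[(a)] the family \eqref{eq} is uniformly exponentially stable;
\item[(b)] \eqref{es1} and \eqref{es2} hold for $\e=0$, with some $p,C,c$;
\item[(c)] {\rm(S1)} and {\rm(S2)} hold, and $\lambda<0$.
\end{enumerate}
If $\bar b$ and $\bar G$ have globally H\"older continuous derivatives, they are also equivalent to
\begin{enumerate}
\item[(d)] $\E|X_0(t;0,x)-\bar\phi(t)|^2\le Ce^{-ct}V(x)$ for some $C,c>0$ and all $t\ge0$, $x\in\H$.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorems \ref{exp} and \ref{main} give (a)$\Leftrightarrow$(c). Applied to the autonomous coefficients $(\bar b,\bar G)$, which inherit (R1) or (R2), they give (b)$\Leftrightarrow$(c) and (c)$\Rightarrow$(d).

Assume (d), with rate $c=4a$, and let $\alpha\in(0,1]$ be the H\"older exponent. Clearly (S1) and (S2) hold. Suppose that $\lambda\ge0$. Fix $\eta>0$ so small that
\begin{equation}\label{eta}
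a':=(1+\alpha)(a-2\eta)>a+5\eta .
\end{equation}
Apply Lemma \ref{loc} to the autonomous coefficients, with $\gamma=\lambda+\eta>0$. Then $Q^0_{0,\tau}\Phi\le e^{p\gamma\tau}\Phi$ everywhere. By Taylor's formula and Gronwall's lemma,
\begin{equation}\label{taylor}
\E|X_0(\tau;0,x+v)-X_0(\tau;0,x)-J_\tau(x)v|^2\le C|v|^{2+2\alpha}.
\end{equation}
Divide the inequality of Lemma \ref{loc} by $|x-y|^p$, let $y\to x$, use Fatou's lemma and iterate. This gives
\begin{equation}\label{jac}
\E|J_{k\tau}(x)v|^p\le e^{p\gamma k\tau}|v|^pV(x)^{1/2}\qquad(k\ge0).
\end{equation}

Let $t=n\tau$ be large. We have $\int\ell_t\d\mu\ge(\lambda-\eta)t$ and $|\ell_t|\le Ct$. Hence there are a point $z$, in a ball independent of $n$, and a unit vector $v$ with $\E\log|J_t(z)v|\ge(\lambda-3\eta)t$. By Lemma \ref{log}, $t^{-1}\log|J_t(z)v|$ is bounded in $L^2$. It therefore exceeds $\lambda-4\eta$ with probability at least some $c_\eta>0$. With $r:=e^{-(\gamma+a)t}$, this reads
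\begin{equation}\label{lower}
\P\big(r|J_t(z)v|\ge e^{-(a+5\eta)t}\big)\ge c_\eta .
\end{equation}

Put $Z_k:=X_0(k\tau;0,z+rv)-X_0(k\tau;0,z)$ and $A_k:=\{|Z_k|\le re^{\gamma k\tau+\eta t}\}$ for $k\le n$. The threshold in $A_k$ is at most $1$, and \eqref{phi} gives $\E(|Z_k|\wedge1)^p\le Cr^pe^{p\gamma k\tau}$. So $\P(A_k^c)\le Ce^{-p\eta t}$. Let $J_{k,l}$ denote the evolution of the linearized equation along $X_0(\cdot;0,z)$ from $k\tau$ to $l\tau$, and put $R_k:=Z_{k+1}-J_{k,k+1}Z_k$. Then
\[
Z_n-rJ_t(z)v=\sum_{k<n}J_{k+1,n}R_k .
\]
By \eqref{jac}, \eqref{taylor}, \eqref{lyap} and the Cauchy--Schwarz inequality,
\[
\E\big[1_{A_k}|J_{k+1,n}R_k|^p\big]\le Ce^{p\gamma(t-k\tau)}\big(re^{\gamma k\tau+\eta t}\big)^{p(1+\alpha)}\le Ce^{-p(1+\alpha)(a-\eta)t}.
\]
Since $|\cdot|^p$ is subadditive, $|Z_n-rJ_t(z)v|\le e^{-a't}$ with probability tending to $1$ as $n\to\infty$. By (d) and $a'<2a$, also $|Z_n|\le e^{-a't}$ with probability tending to $1$. This contradicts \eqref{eta} and \eqref{lower}. Hence $\lambda<0$.
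\end{proof}

\begin{coro}\label{rec}
Assume {\rm(S1)--(S3)}, and let $F,G$ be continuous in $t$ uniformly for $x$ in bounded sets. For small $\e>0$ the equation
\[
\d X=\e\big(\A(t)X+F(t,X)\big)\d t+\sqrt\e\,G(t,X)\,\d W
\]
has a unique bounded solution $\varphi_\e$, and $\sup_t\beta(\L(\varphi_\e(t)),\mu)\to0$ as $\e\to0$. If $(\A,F,G)$ is periodic, quasi-periodic, Bohr or Levitan almost periodic, almost automorphic, Birkhoff recurrent, almost recurrent, Lagrange stable or Poisson stable, then so is $t\mapsto\L(\varphi_\e(t))$. For Lagrange stable coefficients the same holds for pseudo-periodicity and pseudo-recurrence.
\end{coro}

\begin{proof}
The process $X(\cdot/\e)$ solves \eqref{eq} with the Wiener process $\sqrt\e\,W(\cdot/\e)$, so Theorem \ref{main} applies. By Shcherbakov's theorem (see \cite[Section 2.3]{CL}), each listed property passes from one function to another if every sequence of shifts that converges for the first also converges for the second.
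\end{proof}

\section{Averaging principle for nondegenerate noise}

In this section $\H=\R^d$, $G$ does not depend on $t$, and $G(x)G(x)^*$ is invertible for every $x$. Nothing is assumed about Lyapunov exponents. Part (i) below concerns laws only and is in the spirit of \cite{HK}; the main point is (ii). A stationary solution is a function of the past increments of $W$, so it is defined on any space that carries $W$.

\begin{theorem}\label{ell}
Under {\rm(S1)}, the semigroup $P_t$ has a unique invariant probability measure $\mu$, and the following statements hold.
\begin{enumerate}
\item[(i)] For small $\e>0$, equation \eqref{eq} has a bounded weak solution $\phi_\e$. It is unique in law and strongly compatible in distribution, and $\sup_t\|\L(\phi_\e(t))-\mu\|_{TV}\to0$ as $\e\to0$.
\item[(ii)] If \eqref{av} has a stationary solution $\bar\phi$, then, with both driven by the same Wiener process,
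\[
\lim_{\e\to0}\sup_{t\in\R}\E|\phi_\e(t)-\bar\phi(t)|^2=0 .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Let $P^\e_{s,t}(x,\cdot):=\L(X_\e(t;s,x))$. Fix $T,R>0$ and let $\pi=P^\e_{s,s+T}(x,\cdot)$ with $|x|\le R$. By Lemma \ref{smooth}, for small $\eta$,
\[
\|\pi-\pi*\n_\eta\|_{TV}\le2\pi\{m(G)<\kappa\}+C_{T,R}\,\kappa^{-1}\eta^{1/3}.
\]
The measures $\pi$ are tight, and $m(G)$ is continuous and positive. So the left side tends to zero with $\eta$, uniformly in $\e,s,x$. Also $\|(\L(X)-\L(Y))*\n_\eta\|_{TV}\le C\eta^{-1}\E|X-Y|$ for any $X,Y$. It follows that $x\mapsto P_T(x,\cdot)$ is continuous in total variation and, by Lemma \ref{fin}, that
\begin{equation}\label{tv}
\lim_{\e\to0}\sup_{s,\ |x|\le R}\|P^\e_{s,s+T}(x,\cdot)-P_T(x,\cdot)\|_{TV}=0 .
\end{equation}

Thus $P_t$ is strong Feller. By the support theorem for nondegenerate diffusions \cite{SV}, $P_t(x,\cdot)$ charges every nonempty open set. By \eqref{lyap} there is an invariant probability measure $\mu$. The Doob--Khasminskii theorem (\cite[Chapter 4]{DZ}, \cite{KS}) states that under these three conditions $\mu$ is unique and $\|P_t(x,\cdot)-\mu\|_{TV}\to0$ for every $x$. The convergence is monotone, hence uniform on balls by Dini's theorem.

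Choose $T$ large and then $\e$ small. By \eqref{tv} and \eqref{lyap}, Lemma \ref{harris} applies with $\Phi=1_{\{x\ne y\}}$ and $q_0=1/2$ to the maximal coupling of $P^\e_{s,s+T}(x,\cdot)$ and $P^\e_{s,s+T}(y,\cdot)$. Hence, uniformly in small $\e\ge0$,
\[
\|P^\e_{s,t}(x,\cdot)-P^\e_{s,t}(y,\cdot)\|_{TV}\le Ce^{-c(t-s)}\V(x,y).
\]
By Lemma \ref{diss}, $P^\e_{s,t}(0,\cdot)$ therefore converges as $s\to-\infty$ to a measure $\pi^\e_t$, with error at most $Ce^{-c(t-s)}$. These measures have uniformly bounded moments of order $q>2$. They satisfy $\pi^\e_sP^\e_{s,t}=\pi^\e_t$ and $\pi^0_t=\mu$. Every bounded weak solution has the marginals $\pi_t^\e$, so it is unique in law.

Start \eqref{eq} at time $-n$ with law $\pi^\e_{-n}$, independently of the later increments of $W$. The joint laws of the solution and these increments are consistent in $n$, and Kolmogorov's extension theorem gives a bounded weak solution. The rest of (i) follows from Lemma \ref{comp} and \eqref{tv}.

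In (ii), the law of $\bar\phi(t)$ is $\mu$. By Lemma \ref{fin} and \eqref{tri},
\begin{align*}
\E\big(|\phi_\e(t)-\bar\phi(t)|\wedge1\big)&\le C\sqrt{\rho_T(\e)}+\E g_T\big(\phi_\e(t-T),\bar\phi(t-T)\big)\\
&\le C\sqrt{\rho_T(\e)}+\|\pi^\e_{t-T}-\mu\|_{TV}+2\int h_T\,\d\mu .
\end{align*}
Take the supremum over $t$, let $\e\to0$, and then let $T\to\infty$, using Lemma \ref{stat}. The bound on moments of order $q$ turns this into convergence in mean square.
\end{proof}

\begin{coro}\label{scalar}
Let $d=1$. Then the family \eqref{eq} is uniformly exponentially stable if and only if {\rm(S1)} holds. In particular, {\rm(S1)} alone implies {\rm(i)--(iii)} of Theorem \ref{main}.
\end{coro}

\begin{proof}
Necessity is part of Theorem \ref{main}. Assume (S1). We first use the order, as in \cite{CS}. Distinct solutions never meet, so
\[
\E|\arctan X_0(t;0,x)-\arctan X_0(t;0,y)|=|P_t\arctan(x)-P_t\arctan(y)|\to0 .
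\]
By tightness $g_t(x,y)\to0$. Lemma \ref{stat} gives a stationary solution, and (S2) follows.

Here $J_t$ is a stochastic exponential, so $\lambda=\int(\bar b'-\frac12|G'|^2)\d\mu$. Put $\sigma=|G|$. The measure $\mu$ is the normalized speed measure. Its density $\varrho$ is positive and locally Lipschitz, and $(\sigma^2\varrho)'=2\bar b\varrho$. With $k:=(\sigma\varrho)'/\varrho$ we have, almost everywhere,
\[
2\bar b=\sigma(k+\sigma'),\qquad\sigma\varrho'=(k-\sigma')\varrho .
\]
Since $\bar b\varrho$ is integrable, it tends to zero along suitable sequences going to $\pm\infty$. Integration by parts gives
\[
\lambda=-\frac12\int\big(k^2+|G'|^2-\sigma'^2\big)\d\mu\le-\frac12\int k^2\d\mu .
\]
If $k=0$ almost everywhere, then $\varrho$ is a multiple of $1/\sigma$, which is not integrable by (H1). Hence $\lambda<0$, and Theorem \ref{main2} applies with (R2).
\end{proof}

\section{Examples}

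\begin{example}[Large Lipschitz constants]
Corollary \ref{scalar} applies to
\[
\d X=\big(-X+L\tanh X+L|X|\sin(t/\e)+\cos(\sqrt2\,t/\e)\big)\d t+\sigma\,\d W
\]
for every $L$ and every $\sigma\ne0$. For $L>1$ the averaged drift comes from a double-well potential.

Here is an example with scalar noise in an arbitrary $\H$. Let $\|e^{t\bar\A}\|\le\mathcal Ne^{-\nu t}$, let (R1) hold with $\Gamma=\H$, and let $\bar F$ vanish outside a ball, with any Lipschitz constant $L$. Let $G=\sigma v$, where $|v|=1$ and $\sigma>0$. For $t\le1$, the variable $\langle X_0(t;0,x),v\rangle$ is the sum of a term bounded independently of $x,\sigma$ and a Gaussian variable of variance at least $c\sigma^2t$. So $X_0(t;0,x)$ lies in the ball with probability at most $C/(\sigma\sqrt t)$.

Let $\Lambda_t$ be the time up to $t$ during which at least one of two solutions of \eqref{av} lies in the ball. Then $\E e^{2\mathcal NL\Lambda_1}\le1+C/\sigma$ for all starting points $x,y$. By Gronwall's lemma the distance between the solutions is at most $\mathcal N|x-y|e^{-\nu t+\mathcal NL\Lambda_t}$. By the Markov property, condition (b) of Theorem \ref{main2} holds for all large $\sigma$.
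\end{example}

\begin{example}[(R1) and (R2) cannot both be omitted]\label{ex1}
Let $\H=\R$, $G=0$ and
\[
b(t,x)=-x+\cos t+4|x|\sin t .
\]
The averaged equation is $\dot x=-x$, so (S1) and (S2) hold and $\lambda=-1$. Substitute $\tau=t/\e$ and $x=\e(y+\sin\tau)$. In the region $\pm y>1$, equation \eqref{eq} becomes
\[
\frac{\d y}{\d\tau}=\e(-1\pm4\sin\tau)(y+\sin\tau).
\]
The period map of this linear equation is $y\mapsto e^{-2\pi\e}y\pm4\pi\e+O(\e^2)$. Its periodic solution is therefore $\pm2+O(\e)$, which stays in the region. So \eqref{eq} has two bounded solutions for all small $\e$. By Corollary \ref{scalar}, any nonzero additive noise restores uniqueness for small $\e$.
\end{example}

\begin{example}[There is no local theorem]\label{ex2}
Let $\H=U=\R$ and $b(t,x)=-x+F_0(x)+\cos t$. Here $F_0$ is smooth, odd and compactly supported, vanishes near $0$, and has $F_0(2)=4$. Let $G$ be smooth, with $G(x)=x$ near $0$, $G(x)\ne0$ for $0<|x|<2$, and $G(x)=0$ for $|x|\ge2$. Then (S1) and (R1) hold, and $\bar\phi=0$ is a stationary solution with $\lambda=-3/2$. Its linearization is even exponentially stable in mean square. Nevertheless, for every $\e>0$, every weak solution of \eqref{eq} on $\R$ satisfies $|X(t)|\ge2$ almost surely.

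Indeed, the set $\{|x|\ge2\}$ is forward invariant. Consider the control system
\[
\dot x=b_\e(t,x)-\tfrac12G(x)G'(x)+G(x)u .
\]
The forcing moves $x$ away from $0$. The control can then bring it close to $\pm2$ as fast as we like, and there the drift points outward. By the support theorem \cite{SV}, the controlled paths lie in the support of the law of the solution. Hence $\P(|X_\e(s+1;s,x)|>2)>0$ for $|x|\le2$. This probability is lower semicontinuous in $(s,x)$ and periodic in $s$, so it is at least some $c_\e>0$. Thus $\P(|X(t)|<2)\le(1-c_\e)^n$ for every $n$.
\end{example}

\begin{example}[Hyperbolicity does not replace stability]
The average of
\[
\d X=(X+\cos(t/\e))\,\d t+X\,\d W
\]
has the stationary solution $0$, with $\lambda=1/2$. Let $m$ be the periodic solution of $\dot m=m+\cos(t/\e)$. For a bounded weak solution $X$, the conditional mean of $X(t)-m(t)$ given the past up to time $s$ is $e^{t-s}(X(s)-m(s))$. This forces $X=m$, which does not solve the equation. So there is no bounded weak solution.
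\end{example}

\begin{remark}
Theorems \ref{main} and \ref{main2} characterize the exponentially stable form of the averaging principle. We do not decide when existence, uniqueness and convergence hold without exponential stability in the borderline case $\lambda=0$. For nondegenerate noise Theorem \ref{ell} covers this case, but it leaves open whether $\phi_\e$ is adapted to the noise.
\end{remark}

\end{document}
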